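\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\A{\mathbb A}
\def\FF{\mathbf F}
\def\OF{{\mathcal O}_F}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\St{{\rm St}}
\def\Ad{{\rm Ad}}
\def\Ind{{\rm Ind}}
\def\ind{{\rm ind}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Tam{{\rm Tam}}
\def\vol{{\rm vol}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\ft{{\mathfrak t}}
\def\La{\Lambda}
\def\hH{\widehat H}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{coro}{Corollary}

\begin{document}

\title{Integral test vectors for trilinear forms, and Tamagawa factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$. Write $\OF$ for its integers, $\varpi$ for a uniformizer and $q$ for the cardinality of the residue field. Consider three irreducible tempered representations $\pi_1,\pi_2,\pi_3$ of $\GL_2(F)$ whose central characters $\omega_i$ have trivial product.

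\begin{theo}\label{prasad} (Prasad, \cite{P1}, \cite{P2})
There is exactly one quaternion algebra $D$ over $F$ such that the $\pi_i$ correspond to representations $V_i$ of $D^*$ and $V=V_1\otimes V_2\otimes V_3$ carries a non-zero linear form invariant under $G=D^*/F^*$. This form is unique up to a scalar. The algebra $D$ is split if and only if $\eps(\pi_1\times\pi_2\times\pi_3)=1$.
\end{theo}

A vector on which the form does not vanish is a test vector. New vectors are test vectors when the $\pi_i$ are all unramified \cite{P1}, or all unramified twists of the Steinberg representation \cite{GP}. When just two of them are unramified, one new vector has to be translated, and Nyssen \cite{N} proved that this is enough. Dimitrov and Nyssen \cite{DN} extended her theorem to most triples with a non-supercuspidal member.

Test vectors matter because of their link with $L$-values. Each $V_i$ has a bilinear form which $g$ multiplies by $\omega_i(\det g)$. The product of these forms is $G$-invariant, and
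$$\cI(v,v')=\int_G\langle gv,v'\rangle\,dg$$
is a non-zero multiple of the square of Prasad's form.

\begin{theo}\label{ichino} (Ichino, Theorem 1.1 of \cite{I})
Take three cuspidal representations of $\GL_2$ over a number field, with trivial product of central characters, transferred to a quaternion algebra. Let $\phi,\phi'$ be pure tensors in their product, spherical outside a finite set $\Sigma$ containing the infinite places. Let $P$ be the integral over the diagonal. If $P$ and the global pairings use the Tamagawa measure $C\prod dg_v$, and $\PGL_2({\mathcal O}_v)$ has volume $1$ outside $\Sigma$, then
$$\frac{P(\phi)P(\phi')}{\langle\phi,\phi'\rangle}=\frac C8\,\frac{\zeta^\Sigma(2)^2\,L^\Sigma(\frac12,\pi_1\times\pi_2\times\pi_3)}{\prod_iL^\Sigma(1,\Ad\,\pi_i)}\prod_{v\in\Sigma}\frac{\cI_v(\phi_v,\phi'_v)}{\langle\phi_v,\phi'_v\rangle}.$$
\end{theo}

For algebraicity of the central value, any algebraic test vector will do. For its valuation at a prime $\ell$, one needs the $\ell$-adic size of $\cI$. This has been obtained by computing $\cI$ under restrictions on the ramification. Gross and Kudla \cite{GK} treat square-free level. Hsieh \cite{H} assumes that the greatest common divisor of the three levels is square-free, and his formula keeps extra factors $(1+q^{-1})^2$ at some primes. Dall'Ava and Horawa \cite{DH} allow conductor exponent $2$ when $D$ is a division algebra.

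The conjecture of Bloch and Kato \cite{BK} says what one should find. The normalized central value should be integral, and even divisible by the product of the Tamagawa factors at the bad places. These factors are defined by Galois cohomology, and nothing in Theorem \ref{ichino} displays them.

\bigskip
In this paper we find them in the trilinear form, with no bound on the ramification, for both algebras $D$, and for every $p$. The starting point is that a global period is not an arbitrary integral form. It factors through a module of automorphic forms, and that module is projective over every compact open subgroup. The forms with such a factorization make up a canonical lattice. Theorem \ref{local} says that the square of this lattice is always divisible by $\cI$ times the inverse Euler factor. Under a condition modulo $\ell$, it says that the square is \emph{exactly} $\cI$ times the local factor of Bloch and Kato, taken for the Galois lattice which minimizes it. Theorem \ref{global} deduces the integrality of central values at arbitrary level, and their divisibility by the product of these Tamagawa factors. The limits of the method are stated after the theorems.

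The requirement that a period be divisible by the volume of the stabilizer of a test vector is due to Loeffler. Groutides \cite{Gr} studied it for Rankin--Selberg integrals, and it appears here as Lemma \ref{proj}(b). Tamagawa factors have been detected in other settings by other means. Jetchev \cite{Je} finds the largest of them in Heegner points, and Iyengar, Khare and Manning \cite{IKM} relate those of the adjoint motive to deformation rings. We know of no earlier result of this kind for trilinear forms.

\section{Statement of the results}

\subsection{About coefficients, measures and parameters}

Let $\ell\ne p$ be an odd prime. Let $E$ be a finite extension of the completed maximal unramified extension of $\Q_\ell$, with integers $R$, maximal ideal $\fm$ and residue field $k$. Fix an embedding $E\subset\C$. We write $\sim$ for equality up to $R^*$, and use $\equiv$ and a bar for reduction modulo $\fm$. For an $R$-module $X$ of finite length, $|X|$ is the ideal $\fm^{{\rm length}\,X}$.

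Let $\rho_i$ be the $\ell$-adic parameter of $\pi_i$, normalized so that $L(s,\rho_i)=L(s,\pi_i)$ and $\nu=|\cdot|$ is the cyclotomic character. We assume that its Frobenius eigenvalues are units, so that it is a Galois representation. We take $E$ so large that it contains the $(q^2-1)$-th roots of unity, and that the $V_i$, the $\rho_i$ and the characters defining them are defined over $E$. From now on the $V_i$ are $E$-vector spaces. Our integrals reduce to geometric series and their derivatives, so they take values in $E$.

All Haar measures give open pro-$p$ subgroups a volume which is a power of $p$. Thus $\vol(\OF^*)\sim q-1$ and $\vol(\PGL_2(\OF))\sim q^2-1$. If $D$ is a division algebra, $\vol(G)\sim q+1$.

Put
$$W=\rho_1\otimes\rho_2\otimes\rho_3\otimes\nu^{1/2},\qquad L=L(\tfrac12,\pi_1\times\pi_2\times\pi_3)=L(0,W).$$
By a lattice $T$ in $W$ we mean a tensor product of stable lattices in the factors. Let $I_F$ be the inertia group. The Tamagawa factor of $T$ is $\Tam(T)=|H^1(I_F,T)_{\rm tors}^{\rm Frob}|$. The exact sequence $0\to W^{I_F}/T^{I_F}\to(W/T)^{I_F}\to H^1(I_F,T)_{\rm tors}\to0$ gives
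\begin{equation}\label{BK}
|H^0(F,W/T)|=\Tam(T)\,L^{-1}.
\end{equation}
This is the local factor of Bloch and Kato. The $\pi_i$ do not determine $T$, so we let $\ft$ be the greatest common divisor of the ideals $\Tam(T)$.

\subsection{Lattices}\label{lattices}

Let $F_2$ be the unramified quadratic extension of $F$, with conjugation $c$, and let $\eta$ be the associated character of $F^*$. In this paper a supercuspidal $\pi_i$ is called \emph{dihedral} if $\rho_i$ is induced from a character $\theta_i$ of $F_2^*$. This means that $\pi_i\simeq\pi_i\otimes\eta$. When $D$ is a division algebra, we always assume:

\medskip
(A) \quad no $\pi_i$ is dihedral with $\theta_i\equiv\theta_i^c$.

\medskip\noindent
This only excludes some twists of depth zero representations, and only when $\ell$ divides $q+1$.

We call the triple \emph{good} if $D$ is a division algebra, or if $D$ is split and each $\pi_i$ is

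$\centerdot$ a principal series $\Ind(\chi,\chi')$ with $\chi/\chi'\not\equiv\nu^{\pm1}$, or

$\centerdot$ a special representation $\St\otimes\chi$, with $q\not\equiv-1$, or

$\centerdot$ a supercuspidal representation, with $\theta_i\not\equiv\theta_i^c$ if it is dihedral.

\medskip
Suppose that $D$ is split. Realize $V_i$ in its Kirillov model for an unramified additive character, with
$$\langle v,v'\rangle=\int_{F^*}v(y)\,v'(-y)\,\omega_i(y)^{-1}\,d^*y.$$
Let $\La_i$ be the set of $R$-valued functions in $V_i$. It is an admissible $\GL_2(F)$-stable lattice, and its reduction is irreducible in the three cases just listed, as well as for every supercuspidal $\pi_i$ (\cite{V1}, \cite{MM}). Its dual lattice satisfies $C_c^\infty(F^*,R)\subset\La_i^\vee\subset\La_i$. When the reduction is irreducible, any stable submodule not contained in $\fm\La_i$ is all of $\La_i$. In that case $\La_i^\vee=\La_i$.

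Suppose that $D$ is a division algebra. Let $\La_i$ be any stable lattice in $V_i$. By (A) its reduction is irreducible \cite{V2}. Scale the bilinear form so that it is perfect on $\La_i$ if $\dim V_i>1$, and is $(q-1)^{-1}$ times a perfect form if $\dim V_i=1$.

In both cases, put $\La=\La_1\otimes\La_2\otimes\La_3$.

\subsection{The local result}

A smooth $R[G]$-module is \emph{locally projective} if, for every compact open subgroup $K$, it is projective as a smooth $R[K]$-module. An invariant form $\La\to R$ is \emph{of projective type} if it factors, through $G$-maps, as $\La\to S\to R$ with $S$ locally projective. Such forms make up an $R$-module $\cP$, free of rank at most one. Define $\fh\subset E$ by
$$\cP\otimes\cP=\fh\cdot\cI .$$

\begin{theo}\label{local}
{\rm (a)} For every triple, $\fh\subset L^{-1}R$.

{\rm (b)} For a good triple, $\fh=\ft\,L^{-1}$. If moreover no $\pi_i$ is special, then $\ft=\Tam(T)$ for every $T$.

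{\rm (c)} For a good triple of supercuspidal representations, the numbers $\cI(v,v)$, for pure tensors $v\in\La$, generate $|H^0(F,W/T)|$. So there is a test vector $v\in\La$ for which $\cI(v,v)$ is a unit if and only if $T/\fm T$ has no Galois invariants.
\end{theo}

For example, let $\ell$ divide $q+1$. Take a good triple of depth zero supercuspidal representations such that $\theta_1\theta_2\theta_3$ has order $\ell$ on the units. Then $D$ is split and $L=1$, but $\fh=(1-\zeta_\ell)$.

\subsection{The global result}

Let $\FF$ be a totally real field of degree $d$ and discriminant $d_\FF$. Let $\pi_1,\pi_2,\pi_3$ be the unitary cuspidal representations of three Hilbert newforms of parallel weight two, with trivial product of central characters. Their local components are tempered \cite{Bl}. We assume that the global root number is $1$, since otherwise the central value is zero. The algebras of Theorem \ref{prasad} are then the completions of a totally definite quaternion algebra $B$.

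Let $\Sigma$ be a finite set of finite places, outside which the $\pi_i$ are unramified. We assume:

$\centerdot$ $\ell$ is odd, no place of $\Sigma$ divides $\ell$, and $\zeta_\ell+\zeta_\ell^{-1}\notin\FF$;

$\centerdot$ the three global Galois representations are irreducible modulo $\fm$;

$\centerdot$ condition (A) holds at the finite places where $B$ ramifies.

\noindent Use the measures above at $\Sigma$, and give volume $1$ to the maximal compact subgroups elsewhere. Let $\La_i^{\rm aut}$ be the module of $R$-valued forms in the transfer of $\pi_i$ to $B$ which are spherical outside $\Sigma$. By Lemma \ref{ihara} below, $\La_i^{\rm aut}\simeq\bigotimes_{v\in\Sigma}\La_{i,v}$. The global pairing on it is therefore $\kappa_i\bigotimes_v\langle\ ,\ \rangle_v$, for some $\kappa_i$ defined up to $R^*$. Put
$$\Omega_i=\frac{d_\FF\,L^\Sigma(1,\Ad\,\pi_i)}{(2\pi)^d\,\kappa_i}.$$
This extends the usual Gross period to arbitrary level. Our global $L$-functions have no archimedean factors.

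\begin{theo}\label{global}
There is an $a\in R$ such that
$$\frac{(2\pi)^d\,L(\frac12,\pi_1\times\pi_2\times\pi_3)}{\Omega_1\Omega_2\Omega_3}\,R\ =\ a^2\prod_{v\in\Sigma}\fh_vL_v .$$
In particular this normalized central value lies in $R$. It is divisible by the product of the Tamagawa factors $\ft_v$ over all places $v\in\Sigma$ where the triple is good.
\end{theo}

\begin{coro}
Let $A_1,A_2,A_3$ be elliptic curves over $\Q$, of arbitrary conductors. Let ${\rm Area}(A_i)$ be the covolume of the N\'eron period lattice. Let $\ell\ge5$ be a prime of good reduction such that each $A_i[\ell]$ is irreducible. Then
$$\frac{2\pi\,L(A_1\times A_2\times A_3,2)}{{\rm Area}(A_1)\,{\rm Area}(A_2)\,{\rm Area}(A_3)}$$
is integral at $\ell$.
\end{coro}

These results fall short of the full divisibility predicted in \cite{BK} in two ways. At a place which is not good, we obtain the Euler factor but no Tamagawa factor. At a place where some $\pi_i$ is special, the Tamagawa factor of the global Galois lattice can be a proper multiple of $\ft_v$, and the local representations do not see the difference.

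\section{Two preliminary lemmas}

Twisting the $\pi_i$ by three unitary $R^*$-valued characters with trivial product changes none of $\La$, $\cP$, $\fh$, $L$ and $\ft$. We do this freely.

In the first lemma, $K$ is a compact open subgroup of $G$, or of a finite product of such groups. We fix an open normal subgroup $U$ of $K$ of pro-order prime to $\ell$. Averaging over $U$ is possible with coefficients in $R$, and $[K:U]\sim\vol(K)$.

\begin{lemma}\label{proj}
Let $S$ be a projective smooth $R[K]$-module. Its identity is a \emph{trace}: ${\rm id}_S=\sum_{g\in K/U}gug^{-1}$ for some $U$-endomorphism $u$. Moreover:

{\rm (a)} If $X\subset X'$ are smooth $R[K]$-modules and $X'/X$ is $R$-free, every $K$-map $X\to S$ extends to $X'$.

{\rm (b)} If an invariant form $\lambda$ factors through $S$ and $v$ is fixed by $K$, then $\lambda(v)\in\vol(K)R$.

{\rm (c)} An invariant form factors through some projective module if and only if it is $\sum_{g\in K/U}gm$ for an $R$-valued $U$-invariant form $m$.
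\end{lemma}

{\it Proof}: the surjection $\Ind_U^KS\to S$ splits, and this gives $u$. For (a), choose a $U$-equivariant retraction $r:X'\to X$. Then $\sum gufrg^{-1}$ extends $f$. If $\lambda=e\circ f$ factors through $S$, then $\lambda=\sum gm$ with $m=euf$. This proves (b) and half of (c). Conversely, $\sum gm$ factors through the functions on $K/U$, by $v\mapsto(g\mapsto m(g^{-1}v))$. $\hfill\Box$

\bigskip
Let $I'$ be the kernel of $I_F\to{\mathbb Z}_\ell(1)$, and let $\sigma\in I_F$ generate $I_F/I'$. Let $\varphi$ be a lift of Frobenius. In the parameter of $\St$, choose an eigenvector $e_2$ of $\varphi$ not fixed by $I_F$, and put $e_1=(\sigma-1)e_2$. Then $T(\varphi)=Re_1\oplus Re_2$ is a stable lattice.

\begin{lemma}\label{unip}
Suppose that $I_F$ acts unipotently on $W^{I'}$. If the special factors of $T$ are twists of $T(\varphi)$, then $\Tam(T)=R$.
\end{lemma}

{\it Proof}: let $s$ be the number of special factors. As an $I_F$-module, $T^{I'}$ is a sum of copies of $T(\varphi)^{\otimes s}$. So $H^1(I_F,T)$ is a sum of copies of
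$$R[x_1,\dots,x_s]\big/\bigl(x_1^2,\dots,x_s^2,\ \textstyle\prod(1+x_j)-1\bigr).$$
For $s\le1$ this is $R$. For $s=2$ it is $R[x_1]/(x_1^2)$. For $s=3$ it is $R[x_1,x_2]/(x_1^2,x_2^2,2x_1x_2)$. All are torsion-free, since $\ell$ is odd. $\hfill\Box$

\section{Going down to the split torus}\label{torus}

In this section $D$ is split and no $\pi_i$ is supercuspidal.

\subsection{The Rankin--Selberg form}

Let $N$ be the upper unipotent subgroup. Let $\pi_3$ be a constituent of the normalized induction $\Ind(\chi,\chi')$, and let $M_\chi$ be the lattice of $R$-valued functions in $\Ind(\chi,\chi')$. Put
$$z_\chi(v_1,v_2)=\int_{F^*}v_1(y)v_2(-y)\chi(y)|y|^{-1/2}d^*y,\qquad Z_\chi(v_1,v_2,f)=\int_{{\mathbb P}^1(F)}f(g)\,z_\chi(gv_1,gv_2)\,dg,$$
and $L_\chi=L(\frac12,\pi_1\times\pi_2\times\chi)$. We allow $\pi_3=\St\otimes\chi_3$ only when $\pi_1$ is special too, and then we take $\chi=\chi_3\nu^{-1/2}$. In every case the integrals converge.

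The Jacquet integral maps $\Ind(\chi,\chi')$ onto $V_3$, and maps $M_\chi$ into $\La_3$. The form $Z_\chi$ descends to $V$. In the special case this holds because $\pi_2\otimes\chi_3$ is not dual to $\pi_1$, as $D$ is split. We use the known identity
\begin{equation}\label{RS}
\cI\ \sim\ \frac{L_{\chi'}}{L_\chi}\ Z_\chi\otimes Z_\chi .
\end{equation}
It comes from Lemma 3.4.2 of \cite{MV}; see also Section 5 of \cite{H}. Let us recall why the constant is a unit. One writes the matrix coefficient of $\pi_3$ as an integral over the big cell and applies Fourier inversion along $N$. With our measures this gives $Z_\chi\otimes Z_{\chi'}$, up to a sign and a power of $\sqrt p$. The local functional equation \cite{J} replaces $Z_{\chi'}$ by $\pm\gamma(\frac12,\pi_1\times\pi_2\times\chi)Z_\chi$. The $\eps$-factor in it is an $\ell$-adic unit \cite{De}. The special case follows by analytic continuation in $\chi$.

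\subsection{Exponents}

The \emph{exponents} of a principal series $\Ind(\chi_i,\chi_i')$ are $\chi_i\nu^{1/2}$ and $\chi'_i\nu^{1/2}$. The only exponent of $\St\otimes\chi_i$ is $\chi_i\nu$. They are the characters of $F^*$, acting through ${\rm diag}(y,1)$, which occur in the free $R$-module $J_i=\La_i/C_c^\infty(F^*,R)$.

Let $\cX_\chi$ be the family of characters $\mu=\mu_1\mu_2\chi\nu^{-1/2}$, indexed by the exponents $\mu_1$ of $\pi_1$ and $\mu_2$ of $\pi_2$, counted with multiplicity. Two members are \emph{adjacent} if they share an index, and \emph{opposite} otherwise. Opposite members satisfy
\begin{equation}\label{opp}
\mu\mu'=(\chi/\chi')\,\nu .
\end{equation}
Let $\fa(\mu)$ be the ideal generated by the $\mu(y)-1$ for $y\in F^*$, and put $\fa_\chi=\prod_{\mu\in\cX_\chi}\fa(\mu)$.

The next lemma holds for both orderings of $\chi$ and $\chi'$.

\begin{lemma}\label{expo}
Let $a\in E$, and regard $aZ_\chi$ as a form on $\La_1\otimes\La_2\otimes M_\chi$. If $a\in\fa_\chi$, it is of projective type. Conversely, if it is of projective type, then

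{\rm (i)} $a\in\fa(\mu)$ for each $\mu\in\cX_\chi$;

{\rm (ii)} $a\in\fa(\mu)\fa(\mu')$ whenever $\mu$ and $\mu'$ are adjacent and unramified.
\end{lemma}

{\it Proof}: let $Y=(\La_1\otimes\La_2)_N\otimes\chi\nu^{-1/2}$, a module over $F^*$. Send $w=v_1\otimes v_2$ to the function
$$\Phi_w(y)=v_1(y)v_2(-y)\chi(y)|y|^{-1/2}.$$
This gives an equivariant map from $Y$ to functions on $F^*$, and $z_\chi(w)$ is the integral of $\Phi_w$. The group $N$ acts on functions of $(y_1,y_2)$ through the additive character at $y_1+y_2$. So $\Phi$ identifies the kernel of $Y\to J_1\otimes J_2$ with $C_c^\infty(F^*,R)$.

For each $\mu$, choose $y_\mu$ such that $1-\mu(y_\mu)$ generates $\fa(\mu)$. The element $\xi=\prod_\mu([y_\mu]-\mu(y_\mu))$ of $R[F^*]$ kills the quotient of $Y$ by $C_c^\infty(F^*,R)$. Hence
$$w\otimes f\ \longmapsto\ \bigl(g\mapsto f(g)\,(\xi\Phi_{gw})(1)\bigr)$$
is a $G$-map to $C_c^\infty(N\backslash G,R)$. This module is locally projective, because the compact subgroups of $N$ are pro-$p$. Integration over $N\backslash G$ gives $\prod(1-\mu(y_\mu))\,Z_\chi$. This proves the first assertion.

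Now suppose that $aZ_\chi$ factors through a locally projective module $S$. Let $S'$ be the smooth part of $\Hom_R(M_\chi,S)$. We get equivariant maps
$$\La_1\otimes\La_2\longrightarrow S'\longrightarrow\{\text{$R$-valued functions in }\Ind(\chi^{-1},\chi'^{-1})\}.$$
Evaluating at $1$ shows that $az_\chi$ factors as $Y\xrightarrow{h}S''\xrightarrow{e}R$, where $S''=S'_N\otimes\chi\nu^{-1/2}$ and $e$ is $F^*$-invariant.

Write $\OF^*=\Delta\times U'$, where $\Delta$ is the Sylow $\ell$-subgroup, with generator $\delta$. We claim that every twist of $S''$ by a character has trivial Tate cohomology for $\Delta$. By Lemma \ref{proj} the identity of $S$ is a trace for $\Delta$, so the same holds for every twist of $\Hom_R(M_\chi,S)$. The module $S'$ is a filtered union of $\Delta$-summands of the latter, namely its invariants under principal congruence subgroups. Likewise $S'_N$ is a filtered colimit of $\Delta$-summands of $S'$, namely its invariants under compact open subgroups of $N$. This proves the claim.

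Let $w_0\in Y$ be the characteristic function of $U'$. Then $eh(w_0)=a\,\vol(U')\sim a$, so $a\in R$. This proves (i) when $\mu$ is non-trivial on $U'$, for then $\fa(\mu)=R$.

Suppose that $\mu$ is trivial on $U'$. Let $t$ be translation by $\varpi^{-1}$, and put $N_\mu=\sum_{x\in\Delta}\mu(x)^{-1}[x]$. For (i), take $v_j=\mu_j1_{\OF}$ and $Q(t)=1-\mu(\varpi)t$. For (ii), say that $\mu$ and $\mu'$ share $\mu_1$. Then $\pi_2$ is a twist of an unramified representation. Keep $v_1$, let $v_2$ be the twisted spherical function with $v_2(1)=1$, and take $Q(t)=(1-\mu(\varpi)t)(1-\mu'(\varpi)t)$. In both cases $w=\pm v_1\otimes v_2$ satisfies
$$\delta w=\mu(\delta)w,\qquad Q(t)w=N_\mu w_0\qquad\text{in }Y.$$
The vanishing of $\hH^0$ gives $h(w)=N_\mu r$ for some $r\in S''$. Then $N_\mu$ kills $h(w_0)-Q(t)r$, and the vanishing of $\hH^{-1}$ gives
$$h(w_0)=Q(t)r+(\delta-\mu(\delta))r'.$$
Applying $e$, we find $a\in(Q(1),1-\mu(\delta))$. This is (i), respectively (ii). $\hfill\Box$

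\subsection{The Euler factor}

We prove Theorem \ref{local}(a) for these triples. Number the $\pi_i$ as follows. If at least two are special, let $\pi_1$ and $\pi_3$ be special. Otherwise let $\pi_3$ be a principal series, with $\chi/\chi'$ ramified if possible. The parameters show that
$$L\sim L_\chi L_{\chi'}\qquad\text{and}\qquad L_\chi^{-1}\sim\prod_{\mu\in\cX_\chi\ {\rm unramified}}(1-\mu(\varpi)).$$
Both are equalities, except for three special representations. There $\chi_0=\chi_1\chi_2\chi_3$ is a non-trivial quadratic character, and a factor $1-\chi_0(\varpi)=2$ appears if it is unramified.

By (\ref{RS}), it is enough to show that $aZ_\chi\in\cP$ implies $a\in L_\chi^{-1}R$. This is Lemma \ref{expo}, unless two opposite members of $\cX_\chi$ are unramified.

In that case $\chi/\chi'$ is unramified by (\ref{opp}). By our numbering, all three representations are unramified after a twist. Let $v$ be the product of the spherical functions with value $1$ at $y=1$. The unramified Rankin--Selberg computation gives $Z_\chi(v)\sim(q^2-1)L_\chi$. Lemma \ref{proj}(b), with $K=\PGL_2(\OF)$, gives $aL_\chi\in R$.

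\subsection{Good triples with a principal series}

Let $\pi_3$ be a principal series. By (\ref{opp}), no two opposite members of $\cX_\chi$ are both $\equiv1$. So at most two members are $\equiv1$, and if there are two, they are adjacent. In that case $\pi_1$ or $\pi_2$ has congruent exponents. Since the triple is good, $q\not\equiv1$. Then $\Delta$ is trivial and both members are unramified.

We have $M_\chi=\La_3$, so Lemma \ref{expo} gives $\cP=\fa_\chi Z_\chi$. By (\ref{RS}), $\fh=\fa_\chi^2L_\chi/L_{\chi'}$. The same holds with $\chi$ and $\chi'$ exchanged. Multiplying the two formulas and taking the square root, we get
\begin{equation}\label{hps}
\fh=\prod_{\mu\in\cX}\fa(\mu),\qquad\text{where }\cX=\cX_\chi\cup\cX_{\chi'}.
\end{equation}
We now compare this with the Galois side.

Suppose that $q\not\equiv1$. A character of $F^*$ trivial on $I'$ is then unramified. So Lemma \ref{unip} applies and $\ft=R$. Also $\fa(\mu)=R$ for ramified $\mu$. If at most one $\pi_i$ is special, (\ref{hps}) is therefore generated by $L^{-1}$. If two are special, $L^{-1}$ has the further factors $1-q\mu(\varpi)$, for unramified $\mu\in\cX$. They are units, because
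\begin{equation}\label{twosp}
(\mu\nu^{-1})^2=(\chi/\chi')^{\pm1}\nu\not\equiv1 .
\end{equation}

Suppose that $q\equiv1$. The two characters of each principal series are then incongruent, so every lattice in its parameter splits. There are three cases.

$\centerdot$ No $\pi_i$ is special. Then $T=\bigoplus_{\mu\in\cX}R(\mu)$, and $|H^0(F,W/T)|$ is (\ref{hps}).

$\centerdot$ Two are special. By (\ref{twosp}), no constituent of $W$ is $\equiv1$. Both (\ref{hps}) and $|H^0(F,W/T)|$ are $R$.

$\centerdot$ One is special. Every $T$ contains $\bigoplus R(\mu)$ as a saturated sublattice, so (\ref{hps}) divides $|H^0(F,W/T)|$. We look for a lattice $T=\bigoplus_\mu T(\varphi)\otimes\mu\nu^{-1/2}$ with equality. Only the $\mu\equiv1$ contribute, and there are at most two of them.

Let $xe_1+ye_2$ be invariant in the $\mu$-summand, with $x,y\in E/R$. The action of $\sigma$ gives $y=(\mu(\sigma)^{-1}-1)x$, and the action of $\varphi$ gives $(\mu(\varphi)-1)x=0$. So it is enough that $\mu(\varphi)-1$ generate $\fa(\mu)=(\mu(\varphi)-1,\mu(\sigma)-1)$. If $\varphi$ is replaced by $\varphi\sigma^j$, this fails for at most one class of $j$ modulo $\ell$. Since $\ell\ge3$, some $j$ works for both characters.

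By (\ref{BK}), this proves Theorem \ref{local}(b) for these triples.

\subsection{Good triples of special representations}

Here $q\not\equiv-1$, the factor $L_\chi$ is a unit, and $\ft=R$ by Lemma \ref{unip}. In view of (\ref{RS}) and part (a), we must show that $Z_\chi\in\cP$. We have $\cX_\chi=\{\chi_0\nu\}$, so $\fa_\chi=R$. Since $M_\chi$ maps onto $\La_3$, Lemma \ref{expo} shows that $Z_\chi$ is $R$-valued on $\La$. It is thus enough to find an element of $\cP$ which is non-zero modulo $\fm$.

Use the exact sequence $0\to\La_3\to M_{\chi'}\to R(\chi_3\circ\det)\to0$. Let $a$ generate $\fa_{\chi'}=\fa(\chi_0\nu^2)$. By Lemma \ref{expo}, $aZ_{\chi'}$ is of projective type on $\La_1\otimes\La_2\otimes M_{\chi'}$.

It is non-zero modulo $\fm$. If $a$ is a unit, this is because $z_{\chi'}(w_0)$ is a unit. Otherwise $\chi_0=\eta$ and $\ell$ divides $q^2+1$, and then $az_{\chi'}(\mu_11_{\OF},\mu_21_{\OF})\sim q-1$ is a unit.

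If its restriction to $\La$ vanished modulo $\fm$, we would get a non-zero invariant pairing between $\bar\La_1$ and $\bar\La_2\otimes\chi_3$. This would give $\overline\St\simeq\overline\St\otimes\chi_0$. The Jacquet modules forbid this, since $\chi_0\not\equiv1$. So the restriction is the form we need.

\section{Going down to a compact subgroup}\label{compact}

It remains to treat the triples for which $D$ is a division algebra, or $D$ is split and $\pi_1$ is supercuspidal.

We use the following standard facts \cite{BH}. A supercuspidal representation of $\GL_2(F)$ is compactly induced from a unique representation of a subgroup $J$, of dimension $(q-1)q^n$ for some $n$. Here $J=F^*\GL_2(\OF)$ in the dihedral case, and $J$ is the normalizer of the Iwahori subgroup otherwise. The corresponding representation of the division algebra has dimension $2q^n$ in the dihedral case, and $(q+1)q^n$ otherwise.

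\subsection{From $\cP$ to Tate cohomology}

If $D$ is split, $\La_1=\ind_J^{\GL_2(F)}\tau$ for a lattice $\tau$ with irreducible reduction. By uniqueness, the bilinear form is perfect on $\tau$, and $\tau$ is orthogonal to its other translates. Put
$$K=J/F^*,\qquad Y=\tau\otimes\La_2\otimes\La_3,\qquad Y^\vee=\tau\otimes\La_2^\vee\otimes\La_3^\vee .$$
If $D$ is a division algebra, put $K=G$, $\tau=\La_1$ and $Y=\La$, and let $Y^\vee$ be the dual lattice. In both cases $\La=\ind_K^GY$ and $Y^\vee\subset Y$, and on $Y$ the form $\cI$ is an integral over $K$. Put
$$\hH^0(K,Y)=Y^K\big/\textstyle\bigl(\sum_{g\in K/U}g\bigr)Y^U .$$

\begin{lemma}\label{tate}
The ideal $\fh$ is generated by $\cI(Y^\vee,Y^\vee)$. In particular $\fh\subset R$. If $Y^\vee=Y$, then $\fh=|\hH^0(K,Y)|$.
\end{lemma}

{\it Proof}: compact induction preserves projective modules, and these are locally projective by Mackey's formula. So $\lambda\in\cP$ if and only if $\lambda|_Y$ factors through a projective $K$-module. By Lemma \ref{proj}(c), this means that $\lambda|_Y=\sum gm$.

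Using small normal pro-$p$ subgroups, write $Y$ as an orthogonal sum of $K$-stable lattices of finite rank. By Theorem \ref{prasad}, just one of them has invariants. We may take $m$ supported on that summand, so $m=\langle\cdot,y\rangle$ with $y\in Y^\vee$. Hence $\cP=\{\cI(\cdot,y):y\in Y^\vee\}$. Since $\cI$ is symmetric of rank one, $\cI(\cdot,y)\otimes\cI(\cdot,y')=\cI(y,y')\,\cI$. This proves the first two assertions.

Finally, $Y^K=Ry_0$ with $y_0$ primitive. If $Y^\vee=Y$, then $\langle y_0,Y\rangle=R$. So integration over $K$ maps $Y$ onto $\fh y_0$. $\hfill\Box$

\bigskip
If $Y^\vee=Y$, the translates of $Y$ span $\La$, so $\cI(\La,\La)$ generates $\fh$. As $\cI$ is symmetric of rank one, part (c) of Theorem \ref{local} will follow from part (b).

\subsection{The simple cases}

We first prove (b) for the good triples whose members are not all dihedral.

Suppose that $D$ is a division algebra and that $s\ge1$ of the $\pi_i$ are special. After renumbering and twisting, $\pi_3=\St$ and $\pi_2$ is dual to $\pi_1$. Then $Y=\End(\La_1)$ and $Y^\vee=(q-1)^sY$. Lemma \ref{tate} and Schur orthogonality give
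$$\fh=\frac{(q-1)^s(q+1)}{\dim V_1}\,R .$$
This is generated by $(q-1)^3(q+1)$ if $\pi_1$ is special, by $q^2-1$ if it is dihedral, and by $q-1$ otherwise. In each case the generator is $\sim L^{-1}$. By (A), Lemma \ref{unip} applies, so $\ft=R$. This proves (b) here.

For all other good triples $Y^\vee=Y$. We show that $\hH^0(K,Y)=0$. It is enough that the identity of one tensor factor be a trace. If $\vol(K)/{\rm rank}\,\tau$ is a unit, this holds for $\tau$: integrate over $K$ the conjugates of an endomorphism of trace $1$, and use Schur's lemma. By the dimensions recalled above, this applies whenever $\ell\nmid q+1$. It also applies if some supercuspidal member is not dihedral, since we can take it as $\pi_1$. In the remaining case $\ell$ divides $q+1$, and some $\pi_i$ is a principal series. The restriction of $\La_i$ to $J$ is then induced from a subgroup whose image in $K$ has pro-order prime to $\ell$. So its identity is a trace.

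Thus $\fh=R$, and we must show that $H^0(F,W/T)=0$.

\begin{lemma}\label{cube}
Let $r_1,r_2,r_3$ be two-dimensional representations of a group over an algebraically closed field of characteristic not $2$. Suppose that $r_1$ is irreducible and that $r_1\otimes r_2\otimes r_3$ has a non-zero invariant vector. Put $\beta=\prod\det r_i$. Then one of the following holds.

{\rm (i)} The character $\beta$ has order two, and the $r_i$ are induced from its kernel.

{\rm (ii)} Up to exchanging $r_2$ and $r_3$, there is a character $\alpha\subset r_3$ with $\det r_3=\alpha^2\beta$ and $r_2\otimes\alpha\simeq r_1^\vee$.
\end{lemma}

{\it Proof}: the vector embeds $r_1^\vee$ in $r_2\otimes r_3$. The determinant is a quadratic form on $r_2\otimes r_3$, with multiplier $\det r_2\det r_3$. By irreducibility, its restriction to $r_1^\vee$ is non-degenerate or zero.

In the first case the group permutes the two isotropic lines through a character $\beta'$ of order two. Comparing determinant and multiplier gives $\det r_1^{-1}=\beta'\det r_2\det r_3$, so $\beta'=\beta$. The two lines are spanned by $x\otimes y$ and $x'\otimes y'$, where $x,x'$ and $y,y'$ are bases. This gives (i). In the second case the plane is $r_2\otimes y$ or $x\otimes r_3$, which gives (ii). $\hfill\Box$

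\bigskip
For a supercuspidal member of a good triple, $\bar\rho_i$ is irreducible. This is clear in the dihedral case. Otherwise $\rho_i$ is irreducible on $I_F$, hence on $I'$ because $\ell$ is odd, and then so is $\bar\rho_i$.

Take $T$ with special factors as in Lemma \ref{unip}, and suppose that $T/\fm T$ has an invariant vector. Apply Lemma \ref{cube} with $r_1=\bar\rho_1\nu^{1/2}$, so that $\beta=\bar\nu$.

In case (i), $q\equiv-1$ and each $r_i$ is induced from $F_2$. A reducible $r_i$ would be of the form $\alpha\oplus\alpha\nu$, which is excluded for our triples. So the $\pi_i$ are supercuspidal. They are all dihedral, as the $r_i$ are reducible on $I_F$. This is contrary to our assumption.

In case (ii), $r_3$ has constituents $\alpha$ and $\alpha\nu$. So $\pi_3=\St\otimes\chi_3$ and $D$ is split. The only stable line of $r_3$ has $\alpha=\chi_3\nu^{1/2}$. This forces $q^2\equiv1$, hence $q\equiv1$. Now $\rho_2\chi_3$ and $\rho_1^\vee$ have the same determinant and the same irreducible reduction $r$. Local duality and the Euler characteristic formula give $H^1(F,{\rm ad}^0r)=0$, since $\nu\equiv1$. Hence $\rho_2\chi_3\simeq\rho_1^\vee$. But then the division algebra carries an invariant form, contrary to Theorem \ref{prasad}.

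So $H^0(F,W/T)=0$, and (b) follows.

\subsection{Three dihedral representations}\label{dihedral}

Write $n(\cdot)$ for the conductor exponent of a character of $F_2^*$. Put $n_i=n(\theta_i/\theta_i^c)\ge1$ and $\Theta=\theta_1\theta_2\theta_3$. Then $\rho_1\otimes\rho_2\otimes\rho_3$ is induced from the sum of the four characters $\Theta$ and $\Theta\theta_i^c/\theta_i$. Each of them restricts to $\eta$ on $F^*$.

For a suitable additive character, a character $\vartheta$ of $F_2^*$ extending $\eta$ has root number $(-1)^{n(\vartheta)+1}$ (Proposition 3.1 of \cite{GGP}). This gives
\begin{equation}\label{sign}
\eps(\pi_1\times\pi_2\times\pi_3)=(-1)^{n(\Theta)+\sum_in(\Theta\theta_i^c/\theta_i)}.
\end{equation}
With the theorem of Tunnell and Saito (\cite{Tu}, \cite{Sa}), it also gives the following rule.

\medskip
(T) \quad Let $\beta$ be a character of $F_2^*$ extending $\omega_i$. If $n(\theta_i/\beta)+n(\theta_i^c/\beta)$ is even, $\beta$ occurs once in $\pi_i$ and not in its transfer to the division algebra. If it is odd, the reverse holds.

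\medskip
Assume that the triple is good. Let $\eta_2$ be the unramified quadratic character of $F_2^*$, and put $\xi=\Theta\eta_2$, which is trivial on $F^*$. We are free to replace any $\theta_i$ by $\theta_i^c$. Since $\theta_i\not\equiv\theta_i^c$, at most one choice gives $\xi\equiv1$, up to conjugating all three.

The lattice $T$ is unique up to scaling, and is a sum of four induced lattices. The character $\eta_2\nu^{1/2}$ of $F_2^*$ is unramified, with value $-q^{-1}$ at $\varpi$. Hence
\begin{equation}\label{galdih}
|H^0(F,W/T)|=\begin{cases}(q+1)+\fa(\xi)&\text{if some choice gives }\xi\equiv1,\\ R&\text{otherwise.}\end{cases}
\end{equation}
If $\ell\nmid q+1$, this is $R$, and so is $\fh$ by the trace argument above. So assume that $\ell$ divides $q+1$.

Write $F_2^*=C\times A$. Here $C$ is the Sylow $\ell$-subgroup of the units, and $A$ is generated by $F^*$ and the prime-to-$\ell$ part of the units. Let $H$ be the normalizer of $F_2^*/F^*$ in $K$, in which this torus has index two. In a finite quotient of $K$ by a pro-$p$ subgroup, $C$ is a Sylow subgroup. The normalizer of each non-trivial subgroup of $C$ is the image of $H$, by coprime lifting from the same fact in $K$. So distinct conjugates of $C$ meet trivially. The theorem on stable elements \cite{Br} gives, for every smooth $R[K]$-module $X$,
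\begin{equation}\label{stable}
\hH^0(K,X)=\hH^0(C,X)^H .
\end{equation}

Decompose $\La_i=\bigoplus\La_i[\alpha]$ according to the characters $\alpha$ of $A$. Let $\alpha_i$ be the restriction of $\theta_i\eta_2$ to $A$. Since the triple is good, $\alpha_i\ne\alpha_i^c$. Put $\epsilon_i=n_i$ if $D$ is split, and $\epsilon_i=n_i+1$ otherwise.

\begin{lemma}\label{green}
The module $\La_i[\alpha]$ is free over $R[C]$, unless $\alpha$ is $\alpha_i$ or $\alpha_i^c$. Moreover $\La_i[\alpha_i]$ is the twist by $\theta_i\eta_2$ of
$$R\quad\text{if $\epsilon_i$ is even},\qquad\qquad R[C]\big/\bigl(\textstyle\sum_{x\in C}x\bigr)\quad\text{if $\epsilon_i$ is odd}.$$
\end{lemma}

{\it Proof}: apply (T) to $\beta=\theta_i\eta_2\xi'$, where $\xi'$ is a character of $C$. Then $n(\theta_i^c/\beta)=n_i$, while $n(\theta_i/\beta)$ is $0$ for $\xi'=1$ and $1$ otherwise. So $\La_i[\alpha_i]$ has the stated character. Its rank lies strictly between $0$ and $\#C$, so neither it nor its reduction has a free summand.

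Let $\tau_i$ be the inducing lattice if $D$ is split, and let $\tau_i=\La_i$ otherwise. In the split case $C$ acts freely on all vertices of the tree but one. So in both cases $\La_i$ is the sum of $\tau_i$ and a free $R[C]$-module.

The reduction $\bar\tau_i$ is irreducible, so $\hH^0(K,\End\,\bar\tau_i)$ has dimension at most one. By (\ref{stable}), it is the space of $H$-invariants in $\prod_\alpha\hH^0(C,\End\,\bar\tau_i[\alpha])$. The identity of $\bar\tau_i[\alpha]$ has a non-zero class exactly when this module is not free. Hence $\{\alpha_i,\alpha_i^c\}$ is the only orbit of non-free components, and $\hH^0(C,\End\,\bar\tau_i[\alpha_i])$ is one-dimensional.

It follows that $\bar\tau_i[\alpha_i]$ is indecomposable. As $C$ is cyclic, it is a cyclic module. By Nakayama's lemma, $\La_i[\alpha_i]$ is a torsion-free quotient of $R[C]$. Such a quotient is determined by its character. $\hfill\Box$

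\bigskip
Now apply (\ref{stable}) to $Y$. Only the tensor products of three non-free components on which $A$ acts trivially contribute. If no choice gives $\xi\equiv1$, there are none, and $\fh=R$.

Otherwise there are two, and $H$ exchanges them. By dimension shifting,
$$\hH^0(K,Y)\simeq\hH^{\epsilon_1+\epsilon_2+\epsilon_3}(C,R(\xi)).$$
Here (\ref{sign}) reads $\eps=(-1)^{n(\xi)+n_1+n_2+n_3}$. By Theorem \ref{prasad}, $\epsilon_1+\epsilon_2+\epsilon_3$ has the parity of $n(\xi)$, whether $D$ is split or not.

If $\xi=1$, the degree is even and the group is $R/(q+1)$. If $\xi\ne1$, the degree is odd and the group is $R/\fa(\xi)$; note that $\fa(\xi)$ divides $\ell$, hence $q+1$. In both cases we recover (\ref{galdih}). This completes the proof of (b) and (c).

\subsection{The Euler factor}

It remains to prove (a) when $D$ is split and $\pi_1$ is supercuspidal. By Lemma \ref{tate}, we may assume that $W^{I_F}\ne0$. Then at least two of the $\pi_i$ are supercuspidal.

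Suppose that all three are. An unramified twist of $W$ has an invariant vector, so Lemma \ref{cube} shows that all three are dihedral. We may then take $\Theta$ unramified, which gives $\prod\theta_i/\theta_i^c=1$. If, say, $\theta_3\equiv\theta_3^c$, then $n_3=1$ and $n_1=n_2$. By (\ref{sign}) the root number would be $-1$. So the triple is good, and (a) follows from (b).

Suppose that only $\pi_1$ and $\pi_2$ are supercuspidal. After a twist they are dual to each other, and $\pi_3$ has trivial central character and an Iwahori-fixed vector. Let $w\in\tau\otimes\tau^\vee\subset\La_1\otimes\La_2$ be the identity tensor. (A related choice for Rankin--Selberg integrals is made in \cite{KM}.) We have $\langle w,w\rangle\sim{\rm rank}\,\tau\sim q-1$.

If $v_3\in\La_3$ is fixed by $K$, then so is $v=w\otimes v_3$, and $\cI(v,v)=\vol(K)\langle v,v\rangle$. Lemma \ref{proj}(b) gives
\begin{equation}\label{volume}
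\fh\ \subset\ \frac{\vol(K)}{(q-1)\langle v_3,v_3\rangle}\,R .
\end{equation}
When $\pi_3$ is unramified, let $v^0$ be its spherical function with $v^0(1)=1$, and put $\gamma={\rm diag}(\varpi,1)$. The usual formulas give
$$\langle v^0,v^0\rangle\sim(q+1)L(\tfrac12,\pi_3)L(\tfrac12,\pi_3\otimes\eta),\qquad 1+\frac{\langle\gamma^{-1}v^0,v^0\rangle}{\langle v^0,v^0\rangle}=\frac{q}{(q+1)L(\frac12,\pi_3\otimes\eta)}.$$
Since $D$ is split, there are only three cases.

$\centerdot$ $\pi_1$ is dihedral and $\pi_3$ is unramified. Then $L=L(\frac12,\pi_3)L(\frac12,\pi_3\otimes\eta)$ and $\vol(K)\sim q^2-1$. Take $v_3=v^0$.

$\centerdot$ $\pi_1$ is not dihedral and $\pi_3$ is unramified. Then $L=L(\frac12,\pi_3)$ and $\vol(K)\sim q-1$. Take $v_3=v^0+\gamma^{-1}v^0$, for which $\langle v_3,v_3\rangle\sim L$.

$\centerdot$ $\pi_1$ is not dihedral and $\pi_3=\St\otimes\eta$. Then $L\sim(q+1)^{-1}$ and $\vol(K)\sim q-1$. Take the new vector $v_3=\eta\nu1_{\OF}$, for which $\langle v_3,v_3\rangle\sim L$.

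In each case (\ref{volume}) reads $\fh\subset L^{-1}R$. Theorem \ref{local} is proved.

\section{Going up to automorphic forms}

\subsection{From one place to several}

Applied to one place at a time, Theorem \ref{local} would only give divisibility by the largest local factor. The next lemma gives their product. Its proof uses an approximation in the style of Auslander and Buchweitz \cite{AB}, built from the tree.

\begin{lemma}\label{product}
Let $P$ be a form on $\bigotimes_{v\in\Sigma}\La_v$ which is of projective type for the group $\prod_vG_v$. Then $P\in\bigotimes_v\cP_v$.
\end{lemma}

{\it Proof}: call a smooth module \emph{cellular} if it has a finite filtration with quotients $\ind_KY$, where $K$ is compact open and $Y$ is $R$-free. We need two facts.

(1) If $X'/X$ is cellular and $S$ is locally projective, every map $X\to S$ extends to $X'$. Indeed, Frobenius reciprocity and Lemma \ref{proj}(a) give ${\rm Ext}^1(\ind_KY,S)=0$.

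(2) A cellular module embeds in a cellular projective module, with cellular quotient. For $\ind_KY$, use $Y\subset\Ind_U^KY$. For extensions, use (1).

Fix $v$ and drop it from the notation. We construct an exact sequence
$$0\to Q_1\to X\to\La\to0$$
with $X$ cellular and $Q_1$ projective. If $G$ is compact, take $X=\La$. Otherwise the chains of the tree give $0\to C_1\otimes\La\to C_0\otimes\La\to\La\to0$, and the first two terms are cellular. Embed $C_1\otimes\La$ in $Q_1$ by (2), and let $X$ be the push-out. Then embed $X$ in a projective module $Q$, again by (2).

A form $\lambda$ lies in $\cP$ if and only if its pull-back to $X$ extends to an invariant form $Q\to R$. One direction is (1). For the other, $\lambda$ factors through $\La\subset Q/Q_1$. The module $Q/Q_1$ is $R$-free. By Lemma \ref{proj}(a) it is a $K$-summand of $Q$ for every $K$, so it is locally projective.

Fix a non-zero invariant form $\lambda^0:\La\to E$. The coinvariants $Q_G$ are $R$-free. Consider the elements of $X_G\otimes E$ whose image in $Q_G\otimes E$ lies in $Q_G$, and let $\fb\ne0$ be the $R$-module of values of $\lambda^0$ on them. Since $R$ is complete, an $R$-valued form on a saturated submodule of $Q_G$ extends to $Q_G$. Therefore
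$$\cP=\{a\lambda^0:\ a\fb\subset R\}.$$

Now write $P=a\bigotimes\lambda_v^0$. The quotient of $\bigotimes Q_v$ by $\bigotimes X_v$ is cellular for $\prod G_v$. By (1), the pull-back of $P$ extends to $\bigotimes Q_v$. Hence $a\prod\fb_v\subset R$. If $a\ne0$, each $\fb_v$ is then a fractional ideal, and $a\in\prod\fb_v^{-1}$. $\hfill\Box$

\subsection{The automorphic lattice}

The next lemma is a form of Ihara's lemma. The description of such lattices by their generic socle is due to Emerton and Helm \cite{EH}.

\begin{lemma}\label{ihara}
$\La_i^{\rm aut}\simeq\bigotimes_{v\in\Sigma}\La_{i,v}$.
\end{lemma}

{\it Proof}: at a place where $B$ ramifies, the group ring maps onto $\End(\La_{i,v})$, since the reduction is irreducible. So $\La_i^{\rm aut}$ is the tensor product of these $\La_{i,v}$ with a lattice $\La'$ in the product of the Kirillov models at the split places.

For a split place $v$, the module $\La'/\fm\La'$ has no non-zero vector fixed by $N(\FF_v)$. Indeed, such a smooth vector is fixed by ${\rm SL}_2(\FF_v)$. By strong approximation it would give a Hecke eigenform modulo $\fm$ factoring through the reduced norm. This contradicts the irreducibility of the residual Galois representation.

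A \emph{cut-off} at $v$ is multiplication by the characteristic function of a compact open subset of $\FF_v^*$. It is an integral over $N(\FF_v)$ with coefficients in $R$, so it preserves $\La'$. Let ${\mathfrak c}\subset E$ be the module of values of the functions in $\La'$. By cut-offs and translations, $\La'$ contains all compactly supported locally constant functions with values in ${\mathfrak c}$. Since $\La'$ contains no $E$-line, ${\mathfrak c}\ne E$. After scaling, ${\mathfrak c}=R$, and $\La'\subset\bigotimes\La_{i,v}$.

It remains to show that this inclusion is saturated. Let $f\in\La'$ have values in $\fm$. After a cut-off at every split place, $f$ lies in $\fm\La'$. On the other hand, a vector of $\La'/\fm\La'$ killed by all cut-offs at $v$ is fixed by $N(\FF_v)$, hence is zero. Applying this at each place in turn gives $f\in\fm\La'$. $\hfill\Box$

\subsection{The central value}

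We prove Theorem \ref{global}. Let $K^\Sigma$ be the maximal compact subgroup outside $\Sigma$, and put
$$\mathbf X=B^*\backslash(B\otimes\A_f)^*/(\FF\otimes\A_f)^*K^\Sigma .$$
A compact open subgroup of $\prod_{v\in\Sigma}G_v$ has finitely many orbits on $\mathbf X$. Its stabilizers are finite subgroups of $B^*/\FF^*$. They have order prime to $\ell$, because $\zeta_\ell+\zeta_\ell^{-1}\notin\FF$. So $C^\infty(\mathbf X,R)$ is locally projective, and integration maps it to $R$.

The period $P(\phi_1\otimes\phi_2\otimes\phi_3)=\int_{\mathbf X}\phi_1\phi_2\phi_3$ factors through this module. By Lemmas \ref{ihara} and \ref{product}, $P=a\bigotimes\lambda_v$, where $a\in R$ and $\lambda_v$ generates $\cP_v$.

Eichler's mass formula gives $C\sim(2\pi)^{2d}d_\FF^{-3/2}\zeta^\Sigma(2)^{-1}$ for the constant of Theorem \ref{ichino}. Passing from the Tamagawa measure to our product measure multiplies the left side of that theorem by $C$. The archimedean factors are $1$. We obtain
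$$P\otimes P\ \sim\ \frac{(2\pi)^d\,L^\Sigma(\frac12,\pi_1\times\pi_2\times\pi_3)}{\Omega_1\Omega_2\Omega_3}\ \bigotimes_{v\in\Sigma}\cI_v .$$
So the fraction generates $a^2\prod\fh_v$. Multiplying by $\prod L_v$ and applying Theorem \ref{local}, we get Theorem \ref{global}.

\subsection{Elliptic curves}

We prove the Corollary. We may assume that the root number is $1$. Condition (A) holds, since the order of $\theta_i/\theta_i^c$ divides $24$. By Theorem \ref{global}, it is enough to show that $\Omega_i\in{\rm Area}(A_i)R$. Drop the index $i$.

Let $\Sigma_0$ be the set of primes where $B$ ramifies and $\pi$ is special, and put $\Sigma_1=\Sigma\setminus\Sigma_0$. A quadratic twist unramified outside $\Sigma$ changes $\Omega$ and ${\rm Area}(A)$ only by units. So we may assume that $A$ has multiplicative reduction at $\Sigma_0$.

Let $f$ be the newform of $A$. Consider the weight two newforms with trivial character which are congruent to $f$ and whose level outside $\Sigma_1$ divides that of $f$. Remove their Euler factors at $\Sigma_1$, and let $\mathbb T$ be the local Hecke algebra of $f$ acting on them. We use the formula of Hida, Ribet and Wiles (see Section 4 of \cite{DDT}, and \cite{DFG} for arbitrary level): the congruence ideal of $f$ in $\mathbb T$ is generated by
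$$r=\frac{L^{\Sigma_1}(1,\Ad\,\pi)}{2\pi\,{\rm Area}(A)} .$$

Let $S$ be the module of functions in $C^\infty(\mathbf X,R)$ on which $G_v$ acts, for each $v\in\Sigma_0$, by the character corresponding to $\pi_v$. By the Jacquet--Langlands correspondence, $\mathbb T$ acts on the localization of $S$ at $f$. So $r$ times the projector onto $\pi$ preserves $S$.

The global pairing on $S$ is $\prod_{\Sigma_0}(q_v+1)$ times a perfect pairing. Hence the projection of $S$ onto $\pi$ is the dual of $\La^{\rm aut}$ for that perfect pairing. With the normalizations of Section \ref{lattices}, this dual is
$$\kappa^{-1}\prod_{v\in\Sigma_0}(q_v^2-1)\ \cdot\ \bigotimes_{v\in\Sigma_0}\La_v\otimes\bigotimes_{v\in\Sigma_1}\La_v^\vee .$$
For $v\in\Sigma_1$, the lattice $\La_v^\vee$ contains a primitive vector of $\La_v$. It follows that $r\kappa^{-1}\prod_{\Sigma_0}(q_v^2-1)\in R$. The Euler factor of $L(1,\Ad\,\pi)$ at $v\in\Sigma_0$ is $(1-q_v^{-2})^{-1}$. So this number is $\sim\Omega/{\rm Area}(A)$, and the Corollary is proved.

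\end{document}
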